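\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cqd}{\hfill \rule{5pt}{5pt}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The maximal dimension of the attractor]{Non-autonomous scalar dissipative parabolic problems in several space dimensions: The maximal dimension of the attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B41 (35K58, 35B10, 37L30)}
\keywords{Non-autonomous Chafee-Infante problem, Pullback attractors, Fractal dimension, Lyapunov dimension, Floquet multipliers}

\begin{abstract}
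We determine how large the pullback attractor of $u_t=\Delta u+f(t,x,u)$, $f_u\le\lambda$, can be in a bounded smooth domain of $\R^d$, $d\ge2$. Let $K(\lambda)$ be the largest $k$ for which the mean of the Dirichlet eigenvalues $\lambda_2,\dots,\lambda_k$ is less than $\lambda$. In every domain, the maximal topological dimension is $K(\lambda)$ or $K(\lambda)+1$ for all large $\lambda$, and it is exactly $K(\lambda)$ outside a set of density zero. For every $\lambda>\lambda_2$, a time-periodic Chafee-Infante equation has an unstable manifold of dimension $K(\lambda)$. This is asymptotically $(1+2/d)^{d/2}$ times the largest dimension of an unstable manifold in the autonomous case. We also construct domains in which the zero solution of $u_t=\Delta u+u-\beta(t)u^3$ has index four while the attractor has arbitrarily large dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded, connected, smooth domain. We study the problem
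\begin{equation}\label{P}
\begin{split}
&u_t=\Delta u+f(t,x,u),\quad t>s,\ x\in\Omega,\\
&u(t,x)=0,\quad t\ge s,\ x\in\partial\Omega,\\
&u(s,\cdot)=u_0\in X:=C_0(\Omega).
\end{split}
\end{equation}
The nonlinearity belongs to the class $\mathcal F_\lambda$ of continuous functions, of class $C^2$ in $u$, such that $f$, $f_u$ and $f_{uu}$ are bounded when $u$ is bounded and, for some $u_*>0$,
$$
f_u(t,x,u)\le\lambda\ \hbox{ for all }u,\qquad uf(t,x,u)\le-u^2\ \hbox{ for }|u|\ge u_*.
$$
The model is the non-autonomous Chafee-Infante equation
\begin{equation}\label{CI}
u_t=\Delta u+\lambda u-\beta(t,x)u^3,\qquad 0<\beta_1\le\beta(t,x)\le\beta_2 .
\end{equation}
The solutions of \eqref{P} define an evolution process $\{T_f(t,s):t\ge s\}$ in $X$.

\begin{definition}
The {\bf pullback attractor} of \eqref{P} is the family of compact sets $\{\A_f(t):t\in\R\}$, with bounded union, such that $T_f(t,s)\A_f(s)=\A_f(t)$ for $t\ge s$ and $\A_f(t)$ attracts $T_f(t,s)B$, as $s\to-\infty$, for each bounded $B\subset X$.
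\end{definition}

This family exists, its union is relatively compact in $C^1(\overline\Omega)$, and $\A_f(t)$ consists of the values at time $t$ of the global bounded solutions (see \cite{CLRbook,CV}). We write $\dim$ for the topological dimension and $\dim_H$, $\dim_F$ for the Hausdorff and fractal dimensions in $L^2(\Omega)$. Recall that $\dim\le\dim_H\le\dim_F$.

Let $\lambda_1<\lambda_2\le\lambda_3\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$ and let
$$
N(\lambda)=\#\{j:\lambda_j<\lambda\}.
$$
If $f$ does not depend on $t$, the problem is gradient. When the equilibria are hyperbolic, the attractor is the union of their finitely many unstable manifolds, and the min-max principle bounds the dimension of each by $N(\lambda)$ (see \cite{BV,Henry}). The zero solution of \eqref{CI} attains this bound.

How much of this picture survives a large dependence on time? On an interval, and with $\beta=\beta(t)$, a great deal does. Carvalho, Langa and Robinson \cite{CLR} found counterparts of all the equilibria. Broche, Carvalho and Valero \cite{BCV} showed that these give the attractor a gradient structure, and conjectured that the remaining features of the autonomous attractor persist too. Their work rests on the lap number, which is not available when $d\ge2$.

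For $d\ge2$ it is known that scalar equations with suitably chosen nonlinearities have complicated dynamics (see \cite{Pol,DP}). For the size of the attractor there are two classical estimates. The unstable manifold of zero gives $\dim\A_f(t)\ge N(\lambda)$ for \eqref{CI}. The contraction of volumes (see \cite{DO,Temam,CV,ChI}) gives
\begin{equation}\label{classical}
\dim_F\A_f(t)\le k\quad\hbox{ if }\quad\lambda<\frac{\lambda_1+\cdots+\lambda_k}{k}.
\end{equation}
The same pair of estimates appears in \cite{CLR00,CLR01} for the equation with multiplicative noise, which is \eqref{CI} with a random $\beta(t)$. In a planar domain the two differ asymptotically by a factor two, and their ratio is unbounded if the domain is allowed to vary.

Our aim is to find the true maximal dimension. It is given by neither estimate, but by the following number.

\begin{definition}\label{defK}
For $k\ge2$ let $\bar\lambda_k=(\lambda_2+\cdots+\lambda_k)/(k-1)$. For $\lambda>\lambda_2$ let
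$$
K=K(\lambda)=\max\{k:\bar\lambda_k<\lambda\},\qquad
\theta(\lambda)=\frac{\lambda-\bar\lambda_K}{\bar\lambda_{K+1}-\bar\lambda_K}\in(0,1].
$$
\end{definition}

We prove that, in every domain and for every $\lambda>\lambda_2$,
\begin{equation}\label{mainineq}
K(\lambda)\le\max_{f\in\mathcal F_\lambda}\dim\A_f(t)\le\sup_{f\in\mathcal F_\lambda}\dim_F\A_f(t)\le K(\lambda)+\theta(\lambda)+\eps(\lambda),
\end{equation}
where $\eps(\lambda)\to0$ as $\lambda\to\infty$. In particular, \emph{the maximal dimension is exactly $K(\lambda)$ for all $\lambda$ outside a set of density zero} (Theorem \ref{exact}). By Weyl's law,
$$
K(\lambda)\sim(1+2/d)^{d/2}N(\lambda).
$$
Thus time dependence can double the dimension of the attractor in any planar domain.

The lower bound in \eqref{mainineq} comes from a hyperbolic periodic solution of \eqref{CI}, with $\beta$ smooth and periodic in time. In a generic domain it is also reached by a cubic nonlinearity that does not depend on $x$ (Theorem \ref{lower}). For the equation of \cite{BCV} itself, in which $\beta$ depends only on $t$, we show that no function of $N(\lambda)$ bounds the dimension: in suitable domains $N(\lambda)=4$ and the dimension is as large as we please (Theorem \ref{timeonly}).

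The closest earlier work on the lower bound is that of Turaev and Zelik \cite{TZ} (see also \cite{Zelik}). They used homoclinic bifurcations to obtain attractors whose dimension has the order of the Lyapunov dimension, for abstract damped wave equations. The principle that a short transition followed by a long passage near an equilibrium can equalize Lyapunov exponents is taken from there and from \cite{BDP}. Here the transition has to be produced by a nonnegative scalar potential, so it preserves order. We show that every exponent except the first can nevertheless be mixed. The upper bound shows, in turn, that the first exponent cannot be exploited.

Section \ref{basic} collects the standard facts that we use. In Section \ref{Supper} we prove the upper bound. Section \ref{Sfloquet} contains the linear construction, and in Section \ref{Slower} we turn it into periodic solutions and obtain \eqref{mainineq}. Section \ref{Stime} treats the case $\beta=\beta(t)$. In Section \ref{final} we discuss what remains open.

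\section{Basic facts}\label{basic}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$. We fix an orthonormal basis of Dirichlet eigenfunctions $e_1>0,e_2,e_3,\dots$ and put $L=\Delta+\lambda$. By Hopf's lemma, each quotient $e_j/e_1$ is bounded.

\subsection{Properties of the linear problem}
Let $U(t,s)$ be the evolution operator of the Dirichlet problem for
\begin{equation}\label{lin}
w_t=Lw-V(t,x)w,\qquad 0\le V\le R.
\end{equation}
The difference of two global bounded solutions of \eqref{P} solves such an equation, and the linearization along one of them has the same form, with $R$ depending only on $f$ and $\lambda$.

\begin{description}
\item[(a) Comparison] The kernel of $e^{\Delta}$ lies between two positive multiples of $e_1(x)e_1(y)$ (see \cite{DS}). By comparison there is $C_0=C_0(\Omega,\lambda,R)$ such that $U=U(t+1,t)$ satisfies
\begin{equation}\label{H1}
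C_0^{-1}\langle w,e_1\rangle e_1\le Uw\le C_0\langle w,e_1\rangle e_1\quad\hbox{ for }w\ge0.
\end{equation}
Consequently,
\begin{equation}\label{H2}
|Uw|\le C_0\|w\|e_1\ \hbox{ for all }w,\qquad \|Uw\|\le C_0^2\langle Uw,e_1\rangle\ \hbox{ for }w\ge0.
\end{equation}

\item[(b) Volumes] If the differentiable curves $z_1,\dots,z_j$ in $L^2$ are orthonormal at some instant then, at that instant,
$$
\frac{d}{dt}\log\|z_1\wedge\cdots\wedge z_j\|=\sum_{i=1}^j\langle\partial_tz_i,z_i\rangle .
$$
It follows that the singular values $\sigma_1\ge\sigma_2\ge\cdots$ of $U(s+\tau,s)$ satisfy (see \cite{Temam})
\begin{equation}\label{trace}
\sigma_1\cdots\sigma_j\le e^{(j\lambda-\lambda_1-\cdots-\lambda_j)\tau}.
\end{equation}

\item[(c) Weyl's law] As $E\to\infty$,
$$
\mathcal R(E):=\sum_{i\ge1}(E-\lambda_i)_+=\frac{|\Omega|}{(2\pi)^d}\int_{\R^d}(E-|\xi|^2)_+\,d\xi+o(E^{1+d/2}).
$$
Also $\lambda_k\sim c_\Omega k^{2/d}$. Hence $\bar\lambda_k\sim\frac d{d+2}\lambda_k$ and $\lambda_{K(\lambda)+1}\sim(1+2/d)\lambda$.
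\end{description}

\subsection{Hyperbolic periodic solutions}
A compact operator is \emph{hyperbolic of index $k$} if it has no eigenvalue on the unit circle and exactly $k$ outside it, counted with algebraic multiplicity. We apply the same term to a fixed point of a map, and to a periodic solution, through the derivative of the map or of the period map. A hyperbolic periodic solution of index $k$ has a $k$-dimensional local unstable manifold, which consists of global bounded solutions (see \cite{Henry}). In that case $\dim\A_f(t)\ge k$ for all $t$.

\begin{lemma}\label{persist}
Let $M$ be hyperbolic of index $k$ and let $P_l$ be $C^1$ maps of a Banach space, with compact derivatives. Suppose that $P_l(u_0)\to u_0$ and that $DP_l(v_l)\to M$ in norm whenever $v_l\to u_0$. Then $P_l$ has a hyperbolic fixed point of index $k$ for all large $l$.
\end{lemma}

\noindent{\bf Proof:} Given $\eta>0$, there is a ball centered at $u_0$ on which $\|DP_l-M\|\le\eta$ for all large $l$. For small $\eta$, the map $v\mapsto v-(I-M)^{-1}(v-P_l(v))$ has Lipschitz constant at most $1/2$ on this ball and moves its center by $o(1)$. So $P_l$ has a fixed point $v_l\to u_0$. Hyperbolicity and the index are stable under perturbations that are small in norm.\cqd

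\section{The upper bound for the dimension of the pullback attractor}\label{Supper}

This section is devoted to the following improvement of \eqref{classical}.

\begin{theorem}\label{upper}
There is a function $\eps(\lambda)$, depending only on $\Omega$ and tending to zero as $\lambda\to\infty$, such that
$$
\dim_F\A_f(t)\le K(\lambda)+\theta(\lambda)+\eps(\lambda)
$$
for all $\lambda>\lambda_2$, $f\in\mathcal F_\lambda$ and $t\in\R$.
\end{theorem}

We first need to remove $\sigma_1$ from \eqref{trace}. For $j\ge3$ and an $L^2$-orthonormal system $z=(z_1,\dots,z_j)$ in $H^1_0(\Omega)$, put $|z|=(\sum z_i^2)^{1/2}$ and
$$
\mathcal E(z)=\sum_{i=1}^j\|\nabla z_i\|^2,\qquad\mathcal W(z)=\big\|\nabla|z|\big\|^2,\qquad
\Lambda_j=\inf_z\Big\{\mathcal E(z)-\frac{\mathcal W(z)}{j-1}\Big\}.
$$
The Cauchy-Schwarz inequality gives $\mathcal W\le\mathcal E$.

\begin{lemma}\label{weighted}
For $j\ge3$ and $\tau\ge2$, the singular values of $U(s+\tau,s)$ satisfy
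$$
\sigma_2\cdots\sigma_j\le Ce^{((j-1)\lambda-\Lambda_j)\tau},\qquad C=C(\Omega,R,j).
$$
\end{lemma}

\noindent{\bf Proof:} We may take $s=0$ and, after factoring out $e^{\lambda t}$, $\lambda=0$. We may also take $V$ smooth and compactly supported, since bounded almost everywhere convergence of $V$ implies norm convergence of $U(\tau,0)$.

Let $w_1,\dots,w_j$ be solutions with orthonormal initial data and with linearly independent values at time $\tau$. Put
$$
\phi(t)=U(t,0)e_1,\qquad\ell=\log\phi,\qquad\alpha=1/j,\qquad z_i=\phi^{-\alpha}w_i .
$$
Since $\ell_t=\Delta\ell+|\nabla\ell|^2-V$, we find
$$
\partial_tz_i=\Delta z_i+2\alpha\nabla\ell\cdot\nabla z_i-\alpha(1-\alpha)|\nabla\ell|^2z_i-(1-\alpha)Vz_i .
$$
For $t>0$, $z_i$ is the product of $\phi^{1-\alpha}$ and a function smooth in $\overline\Omega$. As $\alpha<1/2$, we have $z_i\in H^1_0(\Omega)$, every term above is integrable against $z_i$, and integration by parts leaves no boundary term.

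At a given instant, a constant linear change of the $z_i$ makes them orthonormal without affecting the logarithmic derivative of their volume. By (b), this derivative equals
$$
-\mathcal E(z)+\int_\Omega\Big(2\alpha|z|\,\nabla\ell\cdot\nabla|z|-\alpha(1-\alpha)|z|^2|\nabla\ell|^2-(1-\alpha)V|z|^2\Big).
$$
Completing the square, we bound it by $-\mathcal E(z)+\frac\alpha{1-\alpha}\mathcal W(z)\le-\Lambda_j$.

By \eqref{H1} and \eqref{H2}, $|z_i(1)|\le Ce_1^{1-\alpha}$ and $\|\phi(\tau)\|_\infty\le C\|\phi(\tau)\|\le C\sigma_1$. Since $j\alpha=1$,
$$
\|w_1(\tau)\wedge\cdots\wedge w_j(\tau)\|\le\|\phi(\tau)\|_\infty\,\|z_1(\tau)\wedge\cdots\wedge z_j(\tau)\|\le C\sigma_1e^{-\Lambda_j\tau}.
$$
The supremum of the left side is $\sigma_1\cdots\sigma_j$.\cqd

The next lemma examines the case of near equality in the argument of Li and Yau \cite{LY}.

\begin{lemma}\label{fermi}
The number $\sup_{j\ge3}(jE-\Lambda_j)$ is finite for each $E>0$, and it is at most $\mathcal R(E)+o(E)$ as $E\to\infty$.
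\end{lemma}

\noindent{\bf Proof:} Given $z$, let $\Xi=\mathcal E(z)-jE+\mathcal R(E)$, which is nonnegative by the min-max principle. We must show that $\mathcal W/(j-1)-\Xi\le o(E)$, uniformly in $j$ and $z$. First,
$$
\frac{\mathcal W}{j-1}\le\frac{\Xi+jE}{j-1}\le\frac\Xi2+\frac{3E}2 .
$$
This proves finiteness and settles the case $\Xi\ge3E$. Assume that $\Xi<3E$.

Extend the $z_i$ by zero, and let $F=\sum|\hat z_i|^2$, with the unitary Fourier transform. By Bessel's inequality, $0\le F\le c_0:=|\Omega|(2\pi)^{-d}$. Let $F_0=c_0\mathbf 1_{\{|\xi|^2\le E\}}$ and $n=\int F_0$, a constant multiple of $E^{d/2}$. The factors $|\xi|^2-E$ and $F-F_0$ have the same sign, so (c) gives
$$
\int\big||\xi|^2-E\big|\,|F-F_0|=\mathcal E(z)-jE+\int(E-|\xi|^2)F_0=\Xi+o(En)=o(En).
$$
The shell $||\xi|^2-E|\le\eta E$ contributes at most $C\eta n$ to $\int|F-F_0|$, for each $\eta\in(0,1)$. Therefore
\begin{equation}\label{bath}
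\int|F-F_0|=o(n),\qquad\int_{|\xi|^2>E}|\xi|^2F=o(En),\qquad j=\int F=n+o(n).
\end{equation}

Let $P$ be the Fourier projection onto $\{|\xi|^2\le E\}$. Define $Y(x),Z(x)\in L^2(\R^d)$ by $(Pv)(x)=\langle v,Y(x)\rangle$ and $Z(x)=\sum z_i(x)z_i$, so that $\|Z(x)\|=|z|(x)$. Splitting $z_i=(I-P)z_i+Pz_i$ we obtain, where $|z|>0$,
$$
\nabla|z|=\sum_i\frac{z_i}{|z|}\nabla(I-P)z_i+\Big\langle\frac Z{\|Z\|},\nabla_xY\Big\rangle .
$$
The norm $\|Y(x)\|$ is constant, so $\nabla_xY$ is orthogonal to $Y$. Moreover $\|\nabla_xY\|^2\le E\|Y\|^2$. Hence the last term has modulus at most
$$
\sqrt E\,\|Y\|\sin\angle(Y,Z)\le\sqrt E\,\|Y-Z\|.
$$
Finally,
$$
\int_\Omega\|Y(x)-Z(x)\|^2dx=n+j-2\int_{|\xi|^2\le E}F=\int|F-F_0| .
$$
Thus $\mathcal W\le2\int_{|\xi|^2>E}|\xi|^2F+2E\int|F-F_0|$, and \eqref{bath} gives $\mathcal W/(j-1)=o(E)$.\cqd

We now combine the covering method of \cite{DO,ChI} with a familiar feature of monotone systems, namely that unordered sets lie in Lipschitz hypersurfaces (see \cite{Takac}).

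\medskip
\noindent{\bf Proof of Theorem \ref{upper}:} By translation in time it suffices to treat $\A_f(1)$. Fix $E>\lambda$ and put
$$
a=E-\lambda,\qquad g=\max\Big\{E,\ \sup_{j\ge3}\big((j-1)E-\Lambda_j\big)\Big\}.
$$
We will show that $\dim_F\A_f(1)\le1+g/a$. Call a set $\Sigma$ of global bounded solutions \emph{unordered} if $u(t)-v(t)$ changes sign for all distinct $u,v\in\Sigma$ and all $t\le0$. The constants $C_1,C_2$ below depend on $f$ and $E$, but not on $\tau$ or $\Sigma$.

{\bf Step 1.} \emph{For each $\tau\ge2$ there is $\delta_0>0$ with the following property. If $t\le-1$ and an unordered set $\Sigma$ has diameter at most $\delta\le\delta_0$ at time $t-\tau$, then $\Sigma$ is a union of at most $C_1e^{g\tau}$ sets of diameter at most $C_2e^{-a\tau}\delta$ at time $t$.}

Put $r=e^{-a\tau}$. Fix $u\in\Sigma$ and let $U=U(t,t-\tau)$ be the linearization along $u$. For $v\in\Sigma$, the difference $w=v-u$ solves the linearized equation up to a source bounded by $Cw^2\le C'|w|^{1+1/d}$. The heat semigroup at time $s$ maps $L^{2d/(d+1)}$ to $L^2$ with norm at most $Cs^{-1/4}$. Hence, if $\delta_0$ is small,
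\begin{equation}\label{rem}
\|w(t)-Uw(t-\tau)\|\le C(\tau)\delta^{1+1/d}\le r\delta .
\end{equation}

Since $U$ preserves order, it attains its norm at a nonnegative unit vector $\psi'$. Let $\psi=U\psi'/\sigma_1$, and let $\Pi$ be the orthogonal projection onto $\psi^\perp$. By \eqref{H2}, $\langle\psi,e_1\rangle\ge C_0^{-2}$. The image of the unit ball under $\Pi U$ is an ellipsoid with semi-axes $\sigma_2,\sigma_3,\dots$.

Let $j$ be the last index with $\sigma_j\ge r$, or $j=1$ if there is none. By \eqref{trace}, $j$ is bounded in terms of $E$. So the ellipsoid is covered by $C\prod_{i=2}^j(\sigma_i/r)$ balls of radius $2r$. This number is at most $C_1e^{g\tau}$, by Lemma \ref{weighted} if $j\ge3$ and because $\sigma_2\le e^{\lambda\tau}$ if $j\le2$. In view of \eqref{rem}, $\Sigma$ splits into that many pieces, in each of which the differences $w$ satisfy $\|\Pi w(t)\|\le6r\delta$.

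For such a nonzero difference write $w(t)=c\psi+\Pi w(t)$. Let $U'$ be the evolution operator from $t$ to $t+1$ of the equation \eqref{lin} that $w$ solves. Then
$$
U'\psi\ge C_0^{-3}e_1,\qquad|U'\Pi w(t)|\le C_0\|\Pi w(t)\|e_1 .
$$
As $w(t+1)$ changes sign, $|c|\le C_0^4\|\Pi w(t)\|$. This completes Step 1.

{\bf Step 2.} Let $D>g/a$. Fix $\tau$ so large that $\vartheta:=C_2e^{-a\tau}<1$ and $C_1e^{g\tau}\le\vartheta^{-D}$. Cover $\bigcup_t\A_f(t)$ by $n_0$ sets of diameter $\delta_0$, and apply Step 1 $m$ times, starting at time $-1-m\tau$. Any unordered set splits into at most $n_0\vartheta^{-mD}$ pieces of diameter at most $\vartheta^m\delta_0$ at time $-1$. Distances grow by at most a factor $e^{2\lambda}$ between times $-1$ and $1$. Consequently, an unordered set whose values at time $1$ are $\eta$-separated, $0<\eta<1$, has at most $C\eta^{-D}$ elements.

{\bf Step 3.} Take an $\eta$-separated subset of $\A_f(1)$, and a global bounded solution through each of its points. Divide these solutions into $O(1/\eta)$ classes, in each of which $\langle u(1),e_1\rangle$ varies by less than $C_0^{-2}\eta$. Each class is unordered. Indeed, if a difference $w$ within a class were nonnegative at some time $t\le0$, then $w(0)\ge0$, and \eqref{H2} would give $\|w(1)\|<\eta$. So the subset has $O(\eta^{-D-1})$ points. This proves that $\dim_F\A_f(1)\le1+g/a$.

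{\bf Step 4.} Choose $E=\lambda_{K+1}$, which exceeds $\lambda$ because $\bar\lambda_K<\lambda\le\bar\lambda_{K+1}$. By Lemma \ref{fermi}, as $\lambda\to\infty$,
$$
g\le\mathcal R(E)-E+o(E)=(K-1)(E-\bar\lambda_K)+o(E).
$$
By (c), $E/a$ stays bounded. Hence
\begin{equation}\label{KY}
\dim_F\A_f(1)\le1+\frac{(K-1)(\lambda_{K+1}-\bar\lambda_K)}{\lambda_{K+1}-\lambda}+o(1),
\end{equation}
with an error that does not depend on $f$. The main term is a convex function of $\lambda\in[\bar\lambda_K,\bar\lambda_{K+1}]$, with values $K$ and $K+1$ at the endpoints. It is therefore at most $K+\theta(\lambda)$.\cqd

\section{The construction of the Floquet multipliers}\label{Sfloquet}

The coefficients $\beta$ that we construct are very small except during a few short pulses. A pulse multiplies the solution by a function $\rho$, and it multiplies infinitesimal perturbations by $\rho^3$. This leads to the following notion.

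\begin{definition}
A {\bf word} is a finite sequence $(t_1,\rho_1,\dots,t_m,\rho_m)$, where $t_i>0$ and the functions $\rho_i:\Omega\to(0,1]$ are measurable and bounded away from zero. We associate with it the operators
$$
M_p=\rho_m^p\,e^{t_mL}\cdots\rho_1^p\,e^{t_1L},\qquad p=1,3.
$$
\end{definition}

\begin{proposition}\label{word}
If $\lambda>\lambda_2$, there are a word and a time $T>0$ such that $1$ is an eigenvalue of $e^{TL}M_1$, and $e^{TL}M_3$ is hyperbolic of index $K(\lambda)$.
\end{proposition}

We begin with an abstract lemma, which will also be used for matrices. Let $L$ be any self-adjoint operator with an orthonormal basis of eigenvectors $e_j$, with eigenvalues $\mu_1\ge\mu_2\ge\cdots$, and with $\sum e^{\mu_j}<\infty$. Let $N$ be the number of positive eigenvalues, and let $k\ge2$ satisfy
\begin{equation}\label{kcond}
\mu_2+\cdots+\mu_k>0>\mu_{k+1}.
\end{equation}
For $L=\Delta+\lambda$ this holds with $k=K(\lambda)$.

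For a bounded operator $M$ and a finite set $J$ of indices, put $\mu_J=\sum_{i\in J}\mu_i$ and $M^J=\det(\langle Me_b,e_a\rangle)_{a,b\in J}$. Let
$$
S_j=\mu_1+\cdots+\mu_j,\qquad c_j(M)=\sum_{|J|=j,\ \mu_J=S_j}M^J .
$$
If the eigenvalues are simple, $c_j(M)$ is the leading principal minor of order $j$.

Let $Q=[-1,1]^{k-1}$. A bounded, weakly continuous family $M(s)$, $s\in Q$, is called \emph{admissible} if
\begin{equation}\label{adm}
c_k(M(s))>0\ \hbox{ on }Q,\qquad s_jc_j(M(s))>0\ \hbox{ when }|s_j|=1,\ \ 2\le j\le k-1 .
\end{equation}
The parameter $s_1$ is reserved for a second family $M'(s)$, also bounded and weakly continuous, such that
\begin{equation}\label{adm2}
s_1c_N(M'(s))>0\ \hbox{ when }|s_1|=1 .
\end{equation}

\begin{lemma}\label{mix}
Let $M(s)$ be admissible.
\begin{itemize}
\item[(i)] There are $T>0$ and $s\in Q$ such that $e^{TL}M(s)$ is hyperbolic of index $k$.
\item[(ii)] If $M'(s)$ satisfies \eqref{adm2}, there are $\kappa\in(0,1)$, $T>0$ and $s\in Q$ such that $\kappa^3e^{TL}M(s)$ is hyperbolic of index $k$ and $1$ is an eigenvalue of $\kappa e^{TL}M'(s)$.
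\end{itemize}
\end{lemma}

\noindent{\bf Proof:} For $T\ge1$, the reciprocals of the nonzero eigenvalues of $e^{TL}M$ are the zeros, with multiplicity, of the Fredholm determinant (see \cite{Simon})
$$
\det(I-\zeta e^{TL}M)=\sum_{j\ge0}(-\zeta)^ja_j,\qquad a_j=\sum_{|J|=j}e^{T\mu_J}M^J .
$$
We have $|M^J|\le\|M\|^{|J|}$, and $\sum_JC^{|J|}e^{\mu_J}=\prod(1+Ce^{\mu_i})<\infty$ for every $C$. So the $a_j$ are continuous in $s$. By \eqref{kcond}, $S_k>S_1>0$ and $S_k>S_j$ for $j>k$. Dominated convergence gives, uniformly on $Q$ as $T\to\infty$,
$$
e^{-TS_j}a_j\to c_j(M(s)),\qquad e^{-TS_k}\Big(1+|a_1|+\sum_{j>k}|a_j|\Big)\to0 .
$$

For large $T$, each component of $s\mapsto(s_1,a_2,\dots,a_{k-1})$ thus has opposite signs on the corresponding pair of opposite faces of $Q$. By the Poincar\'e-Miranda theorem the components have a common zero. At that point the term $(-\zeta)^ka_k$ dominates the sum of all the others on $|\zeta|=1$. By Rouch\'e's theorem, the determinant has exactly $k$ zeros in the unit disc and none on its boundary. This proves (i).

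For (ii), let $N'$ be the number of nonnegative eigenvalues. The maximum of $\mu_J$ over all $J$ is $S_N=\cdots=S_{N'}$, so that
$$
(-1)^Ne^{-TS_N}\det\big(I-\kappa e^{TL}M'(s)\big)\to\sum_{j=N}^{N'}(-1)^{j-N}\kappa^jc_j(M'(s))
$$
uniformly on $Q$. Fix $\kappa$ so small that the limit has the sign of $s_1$ when $|s_1|=1$. Now repeat the proof of (i) for the admissible family $\kappa^3M(s)$, with this determinant as first component.\cqd

Our model for \eqref{adm} is the square matrix $H(s)$ of order $k-1$ whose first row is $(s_2,\dots,s_{k-1},1)$, whose subdiagonal entries are $-1$, and whose other entries vanish. Its leading principal minors are $s_2,\dots,s_{k-1},1$.

\medskip
\noindent{\bf Proof of Proposition \ref{word}:} Let $k=K(\lambda)$, so that $2\le N\le k$. By Lemma \ref{mix}(ii), it suffices to find words, depending on $s\in Q$, such that $M_3(s)$ satisfies \eqref{adm} and $M_1(s)$ satisfies \eqref{adm2}. The factor $\kappa$ is then absorbed in $\rho_m$.

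Fix $n\ge k$ with $\lambda_n<\lambda_{n+1}$. Both conditions involve only the matrix entries with indices at most $n$. They are preserved under multiplication by positive constants and under uniformly small changes of those entries.

{\bf Step 1: positive kernels.} Let $G=\diag(1,\eta,\dots,\eta^{n-1})$ and
$$
A(s)=G\diag(1,H(s),I_{n-k}),\qquad A'(s)=G\diag(1,s_1,I_{n-2}).
$$
The factor $G$ multiplies the principal minor indexed by $J$ by $\prod_{i\in J}\eta^{i-1}$. Among the sets of a given size, $\{1,\dots,j\}$ has strictly the smallest exponent. So, for small $\eta>0$, $A$ satisfies \eqref{adm} and $A'$ satisfies \eqref{adm2}.

Both matrices equal $\diag(1,0,\dots,0)+O(\eta)$, and $|e_a|\le Ce_1$. Hence, for small $\eta$, the kernel $\sum_{a,b}A_{ab}(s)e_a(y)e_b(x)$ is positive in $\Omega\times\Omega$, and so is that of $A'$. The entry $A_{ab}$ is the integral of the kernel against $e_a(y)e_b(x)$. Taking Riemann sums, we find finitely many points $(y_i,x_i)$ and positive continuous functions $q_i,q_i'$ on $Q$ such that the matrices
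\begin{equation}\label{riemann}
\sum_iq_i(s)e_a(y_i)e_b(x_i)\quad\hbox{ and }\quad\sum_iq_i'(s)e_a(y_i)e_b(x_i)
\end{equation}
satisfy \eqref{adm} and \eqref{adm2}, respectively. We choose the $x_i$ distinct and the $y_i$ distinct.

{\bf Step 2: disjoint tubes.} Since $d\ge2$, the space of ordered configurations of distinct points of $\Omega$ is path connected. So there are paths $\gamma_i:[0,1]\to\Omega$ from $x_i$ to $y_i$ which occupy distinct points at each time. For small $r$, the closed balls $\overline B(\gamma_i(t),r)$ are disjoint and contained in $\Omega$. Let $\chi_t$ be the indicator function of their union, and put
$$
Z_m=\chi_1e^{L/m}\chi_{(m-1)/m}e^{L/m}\cdots\chi_{1/m}e^{L/m}.
$$

Let $\mathsf X_t$ be the Brownian motion generated by $\Delta$. Then $Z_mw(y)$ is $e^\lambda$ times the expectation of $w(\mathsf X_1)$ over the paths that start at $y$, remain in $\Omega$ and satisfy $\chi_{1-t}(\mathsf X_t)=1$ for $t=0,\frac1m,\dots,\frac{m-1}m$. As $m\to\infty$ through powers of two, these events decrease to the event that $\chi_{1-t}(\mathsf X_t)=1$ for all $t\in[0,1]$. So $Z_me_b$ converges in $L^2$ to a limit $Ze_b$.

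A continuous path cannot pass from one tube to another. Therefore
$$
Ze_b(y)=\omega(y)\big(e_b(x_i)+O(r)\big)\quad\hbox{ for }|y-y_i|<r,
$$
where $e^{-\lambda}\omega(y)$ is the probability of the limit event. This probability is positive, because Wiener measure charges every uniform neighbourhood of a continuous path starting at $y$.

{\bf Step 3: the weights.} For small $\delta>0$, put $h_i(s)=\delta(q_i(s)/q_i'(s))^{1/2}\le1$ and define $r_i(s)\in(0,r)$ by
$$
\int_{B(y_i,r_i(s))}\omega=\frac{\delta^2q_i'(s)}{h_i(s)} .
$$
The right side is $O(\delta)$, so $r_i(s)$ exists, and it is continuous in $s$. Let $\rho_s=\sum_ih_i(s)\mathbf 1_{B(y_i,r_i(s))}$. The integrals of $\rho_s^3\omega$ and $\rho_s\omega$ over $B(y_i,r)$ are $\delta^4q_i(s)$ and $\delta^2q_i'(s)$. Consequently, the matrices
$$
\delta^{-4}\langle\rho_s^3Ze_b,e_a\rangle\quad\hbox{ and }\quad\delta^{-2}\langle\rho_sZe_b,e_a\rangle
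$$
differ from those in \eqref{riemann} by $O(r)$, uniformly in $s$ and $\delta$.

Fix $r$ small, then $\delta$ small, and then $m$ large. The families $\rho_s^3Z_m$ and $\rho_sZ_m$ satisfy \eqref{adm} and \eqref{adm2}. As $\chi_t^3=\chi_t$ and $\rho_s\chi_1=\rho_s$, they have the form $M_3(s)$ and $M_1(s)$, except that the multipliers vanish somewhere. Replacing each multiplier by its maximum with a sufficiently small positive constant gives the required words.\cqd

\section{Periodic solutions of index $K(\lambda)$ and the maximal dimension}\label{Slower}

\begin{theorem}\label{lower}
Let $\lambda>\lambda_2$.
\begin{itemize}
\item[(i)] There is a smooth function $\beta:\R\times\overline\Omega\to(0,\infty)$, periodic in $t$, such that \eqref{CI} has a hyperbolic periodic solution of index $K(\lambda)$.
\item[(ii)] Suppose that all the $\lambda_j$ are simple and that $\int_\Omega e_j\ne0$ for all $j$. Then there are smooth functions $\beta:\R\to(0,\infty)$ and $h:\R\to\R$, with a common period, such that
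$$
u_t=\Delta u+\lambda u-\beta(t)u^3+h(t)
$$
has a hyperbolic periodic solution of index $K(\lambda)$.
\end{itemize}
\end{theorem}

The hypothesis in (ii) holds for generic domains (see \cite{Uhl,Boulard}). Together, Theorems \ref{upper} and \ref{lower} give our main result.

\begin{theorem}\label{exact}
In every bounded smooth domain of $\R^d$, $d\ge2$, the inequalities \eqref{mainineq} hold. For all large $\lambda$, the number $\max_{f\in\mathcal F_\lambda}\dim\A_f(t)$ is $K(\lambda)$ or $K(\lambda)+1$. For all $\lambda$ outside a set of density zero in $(0,\infty)$,
$$
\max_{f\in\mathcal F_\lambda}\dim\A_f(t)=\max_{f\in\mathcal F_\lambda}\lfloor\dim_H\A_f(t)\rfloor=\max_{f\in\mathcal F_\lambda}\lfloor\dim_F\A_f(t)\rfloor=K(\lambda),
$$
and the maxima are attained by a time-periodic equation \eqref{CI}.
\end{theorem}

To prove Theorem \ref{lower} we first replace the pulses by instantaneous kicks. For $0\le b\in C^\infty(\overline\Omega)$, the time-one map of $u_t=-b(x)u^3$ and its derivative are
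\begin{equation}\label{kick}
\Phi_b(u)=(1+2bu^2)^{-1/2}u,\qquad D\Phi_b(u)w=(1+2bu^2)^{-3/2}w .
\end{equation}
A \emph{kicked map} is a map of $X$ of the form
$$
P=F_{m+1}\circ\Phi_{b_m}\circ F_m\circ\cdots\circ\Phi_{b_1}\circ F_1,
$$
where $F_i$ is the time-$t_i$ map of $u_t=Lu+h_i(t)$, with $t_i>0$ and $h_i\in C_c^\infty(0,t_i)$.

\begin{lemma}\label{smooth}
If a kicked map has a hyperbolic fixed point of index $k$, then so does the period map of an equation $u_t=Lu-\beta(t,x)u^3+h(t)$ with smooth periodic coefficients and $\beta>0$. If the $b_i$ are constants, then $\beta$ does not depend on $x$. If the $h_i$ vanish, then $h=0$.
\end{lemma}

\noindent{\bf Proof:} Fix $0\le\chi\in C_c^\infty(0,1)$ with integral one. Replace the $i$-th kick by an interval of length $\delta$ in which $h=0$ and $\beta=\delta^{-1}\chi(t/\delta)b_i(x)$, with $t$ measured from the left endpoint. Between these intervals let $\beta=0$ and $h=h_i$.

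In the time $\tau=t/\delta$, the equation during a pulse is $u_\tau=\delta Lu-\chi(\tau)b_iu^3$. Let $\Phi_i^\delta$ be its time-one map. As $\delta\to0$, $e^{\delta\tau L}\to I$ uniformly on compact subsets of $X$. The variation of constants formula and Gronwall's inequality give
$$
\Phi_i^\delta(u)\to\Phi_{b_i}(u),\qquad D\Phi_i^\delta(u)w\to D\Phi_{b_i}(u)w,
$$
uniformly for $u$ and $w$ in compact sets. Since $F_i$ is affine and compact, $\Phi_i^\delta\circ F_i\to\Phi_{b_i}\circ F_i$ in $C^1$ on bounded sets. So the period maps converge to $P$ in $C^1$ on bounded sets, and Lemma \ref{persist} applies. Now fix $\delta$, add a small positive constant to $\beta$, and apply Lemma \ref{persist} again.\cqd

\noindent{\bf Proof of Theorem \ref{lower}:} Take the word and the time $t_{m+1}=T$ given by Proposition \ref{word}. In each case we define a point $u_0\in X$, states $u_1,\dots,u_m$ and a sequence of kicked maps $P_l$ with these times.

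(i) Let $0\ne u_0=e^{TL}M_1u_0$, $u_1=e^{t_1L}u_0$ and $u_i=e^{t_iL}(\rho_{i-1}u_{i-1})$. Each $u_i$ is real analytic in $\Omega$ and not identically zero, so it is nonzero almost everywhere. Choose smooth $b_i^l\ge0$ such that
$$
b_i^l\to\frac{\rho_i^{-2}-1}{2u_i^2}\quad\hbox{ almost everywhere as }l\to\infty,
$$
and take $h_i^l=0$.

(ii) Let $u_0=0$, $u_i=((\rho_i^{-2}-1)/2)^{1/2}$ and $b_i^l=1$. For every $t>0$, the states $\int_0^th(\tau)e^{(t-\tau)L}1\,d\tau$, $h\in C_c^\infty(0,t)$, are dense in $L^2$. Indeed, if $w$ is orthogonal to all of them, then
$$
\sum_je^{(\lambda-\lambda_j)\tau}\langle1,e_j\rangle\langle w,e_j\rangle=0
$$
for $0<\tau<t$, and by analyticity for all $\tau>0$. The hypothesis then gives $w=0$. We can therefore choose $h_i^l$ so that
$$
F_1^l(0)\to u_1,\qquad F_i^l(\rho_{i-1}u_{i-1})\to u_i\quad\hbox{ in }L^2,\quad2\le i\le m.
$$
We can also arrange that $F_{m+1}^l(\rho_mu_m)\to0$ in $X$, by steering towards zero in $L^2$ during the first half of the last interval and using no control in the second half.

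We finish both cases together. Let $v_l\to u_0$ in $X$, and let $v_i^l$ be the state just before the $i$-th kick in the computation of $P_l(v_l)$. Put $\rho_i^l=(1+2b_i^l(v_i^l)^2)^{-1/2}\le1$. By induction on $i$, $v_i^l\to u_i$ in $L^2$, and $\rho_i^l\to\rho_i$ in measure and hence in $L^2$. Thus $P_l(v_l)\to u_0$ in $X$.

By \eqref{kick}, $DP_l(v_l)$ is the operator $e^{TL}M_3$ with $\rho_i^l$ in place of $\rho_i$. Since $\|e^{tL}(\rho w)\|_X\le C(t)\|\rho\|\,\|w\|_X$, it converges to $e^{TL}M_3$ in the operator norm of $X$. By smoothing, this operator has the same nonzero eigenvalues and multiplicities in $X$ as in $L^2$. Lemmas \ref{persist} and \ref{smooth} complete the proof.\cqd

\noindent{\bf Proof of Theorem \ref{exact}:} The nonlinearities in Theorem \ref{lower} belong to $\mathcal F_\lambda$. So \eqref{mainineq} follows from Theorems \ref{upper} and \ref{lower}(i). Its right side is less than $K+2$ for large $\lambda$, and less than $K+1$ unless $\theta(\lambda)\ge1-\eps(\lambda)$. The latter values of $\lambda$ lie in a final portion of $(\bar\lambda_K,\bar\lambda_{K+1}]$ whose relative length tends to zero. These portions form a set of density zero.\cqd

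\section{The attractor when $\beta$ depends only on time}\label{Stime}

We now remove both the dependence on $x$ and the additive term, at the price of choosing the domain.

\begin{theorem}\label{timeonly}
For all integers $d\ge2$ and $k\ge2$, there are a bounded smooth domain $\Omega\subset\R^d$ with $\lambda_4<1<\lambda_5$, and a smooth periodic function $\beta:\R\to(0,\infty)$, such that the Dirichlet problem for
$$
u_t=\Delta u+u-\beta(t)u^3
$$
has a hyperbolic periodic solution of index $k$. Thus the zero solution is hyperbolic of index four, while the pullback attractor has dimension at least $k$.
\end{theorem}

We first prove the corresponding statement on a graph, where two extra vertices supply the additive term. We then realize the graph by chambers joined through small windows, in the spirit of \cite{HV,CdV}. Call $(A_{ij})_{0\le i,j\le n}$ a \emph{star matrix} if $A_{0i},A_{i0}>0$ for $i\ge1$ and $A_{ij}=0$ for distinct $i,j\ge1$.

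\begin{lemma}\label{ode}
There are an invertible symmetric star matrix $A$ with exactly four positive eigenvalues, numbers $v_i>0$ and a smooth periodic $\beta>0$ such that
\begin{equation}\label{star}
\dot z_i=(Az)_i-\beta(t)z_i^3/v_i,\qquad0\le i\le n,
\end{equation}
has a hyperbolic periodic solution of index $k$. The $v_i$ may be multiplied by any common positive factor.
\end{lemma}

\noindent{\bf Proof:} {\bf Step 1: a word.} Choose $\nu_1>\nu_2>0>\nu_3>\cdots>\nu_{2k}>\nu_0$ with $\nu_2+\cdots+\nu_k>0$. Let $B$ be the star matrix with $B_{ii}=\nu_i$ and $B_{0i}=B_{i0}=\eps$. Words are defined as before, with $B$ in place of $L$ and with diagonal matrices $\rho_i$.

Let $C(s)$ be the $k\times k$ matrix obtained by adding $\frac12\diag(0,H(s))$ to the matrix whose entries all equal one. Its entries are positive. Subtracting the first row from the others, we see that its leading minors of orders $2,\dots,k$ are positive multiples of $s_2,\dots,s_{k-1},1$. Let it act on the coordinates $1,\dots,k$, and extend it by zero. The eigenvalues of $B$ are simple at $\eps=0$, and its eigenvectors are then the coordinate vectors. So we can fix $\eps>0$ such that $C(s)$ is admissible and $B$ is invertible, has simple eigenvalues, exactly two of them positive, and satisfies \eqref{kcond}.

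Let $E_{ij}$ be the matrix units. The matrix $C(s)$ is a product of coordinate projections and of shears $I+cE_{0i}$, $I+cE_{i0}$, with $c>0$ continuous in $s$. To see this, first erase the coordinates $0,k+1,\dots,2k$. For each pair $i,j\in\{1,\dots,k\}$, add $C_{ij}(s)y_j$ to $y_0$, add $y_0$ to $y_{k+i}$, and erase $y_0$. Then erase $y_1,\dots,y_k$, copy each $y_{k+i}$ to $y_i$ in the same way, and erase $y_{k+1},\dots,y_{2k}$.

Coordinate projections are limits of positive diagonal matrices. Let $D$ be diagonal with $D_{00}=D_{ii}^{-1}=(c/\eps t)^{1/2}$ and all other diagonal entries equal to one. Then
$$
De^{tB}D^{-1}=\exp(tDBD^{-1})\to I+cE_{0i}\quad\hbox{ as }t\to0^+,
$$
and the transposed shear is obtained by exchanging $D$ and $D^{-1}$. These limits are uniform in $s$. Hence $C(s)$ is a uniform limit of positive multiples of continuous families $M_3(s)$ given by words. By Lemma \ref{mix}(i), some $e^{TB}M_3$ is hyperbolic of index $k$.

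{\bf Step 2: an additive term that is a function of $\beta$.} Let $\mathbf e$ be the coordinate vector with index $0$. No eigenvector $y$ of $B$ is orthogonal to $\mathbf e$. Indeed, if $y_0=0$ then at most one $y_i$ is nonzero, because the $\nu_i$ are distinct, and the equation with index $0$ forces it to vanish. By the argument for Theorem \ref{lower}(ii), the system $\dot y=By+h(t)\mathbf e$ can be steered exactly between any two states, in any time, by a compactly supported smooth control. Steering through the states $u_i$ used in that proof, we obtain a kicked map, with all $b_i=1$, which fixes $0$ and has derivative $e^{TB}M_3$ there.

Replace the kicks by pulses $\gamma_\delta(t)$ of length $\delta$, as in Lemma \ref{smooth}, with $h=0$ during the pulses. Fix $h_*>\max|h|$ and put
$$
\beta=\gamma_\delta+\delta(h+h_*)^{-2}>0 .
$$
The function $\sqrt{\delta/\beta}-h_*$ equals $h$ outside the pulses and lies in $[-h_*,0]$ during them. Therefore the period map of
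\begin{equation}\label{forced}
\dot y=By-\beta(t)y^3+\big(\sqrt{\delta/\beta(t)}-h_*\big)\mathbf e,
\end{equation}
where the cube is taken componentwise, tends to the kicked map in $C^1$ on bounded sets as $\delta\to0$. By Lemma \ref{persist}, we can fix $\delta$ so that \eqref{forced} has a hyperbolic periodic solution of index $k$.

{\bf Step 3: two more vertices.} For $R>0$, the equation $\dot p=Rp-\beta(t)p^3$ is linear in $p^{-2}$. It has the periodic solutions $\pm p_R$, hyperbolic of index zero, where
$$
p_R(t)^{-2}=2\int_0^\infty e^{-2R\tau}\beta(t-\tau)\,d\tau .
$$
Let $\bar\beta$ be the mean of $\beta$. Uniformly in $t$, $p_R/\sqrt R$ tends to $\beta^{-1/2}$ as $R\to\infty$, and to $\bar\beta^{-1/2}$ as $R\to0$. Consider the system
\begin{align*}
\dot y&=By-\beta y^3+\Big(\sqrt{\delta/R_+}\;y_++h_*\sqrt{\bar\beta/R_-}\;y_-\Big)\mathbf e,\\
\dot y_\pm&=R_\pm y_\pm+\eta y_0-\beta y_\pm^3 .
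\end{align*}
For $\eta=0$ it is triangular. With $y_\pm=\pm p_{R_\pm}$, $R_+$ large and $R_-$ small, its first equation is a small perturbation of \eqref{forced}. So the system has a hyperbolic periodic solution of index $k$. The eigenvalues of its linear part $\widetilde B$ are $R_+$, $R_-$ and those of $B$, so four of them lie in the right half-plane and none on the imaginary axis. Both facts persist for small $\eta>0$, and then $\widetilde B$ is a star matrix.

Finally, choose $v_i>0$ with $v_0\widetilde B_{0i}=v_i\widetilde B_{i0}$, where $v_0$ is arbitrary, and put $z_i=\sqrt{v_i}\,y_i$. We obtain \eqref{star} with the symmetric matrix $A_{ij}=\sqrt{v_i/v_j}\,\widetilde B_{ij}$.\cqd

\begin{lemma}\label{domain}
Let $A$ be a symmetric star matrix and let $v_0,\dots,v_n$ be sufficiently large. There are disjoint boxes $D_i$ of volume $v_i$, with normalized positive first eigenfunctions $\varphi_i^0$, a number $\gamma>0$, and smooth domains $\Omega_\delta$ contained in a fixed ball, with the following properties as $\delta\to0$.
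\begin{itemize}
\item[(i)] $\lambda_{n+2}(\Omega_\delta)\ge1+\gamma$.
\item[(ii)] The span of the first $n+1$ eigenfunctions of $\Omega_\delta$ has an orthonormal basis $\psi_0,\dots,\psi_n$, with $\psi_i\to\varphi_i^0$ in $L^2(\R^d)$, in which the matrix of $\Delta+1$ is $\delta A+o(\delta)$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:} {\bf Step 1: the domain.} A box with one side $\ell$ and $d-1$ sides $a$ has first eigenvalue $1$ if $\pi^2(\ell^{-2}+(d-1)a^{-2})=1$. As $\ell\to\infty$, $a$ stays bounded and every large volume occurs. Take such boxes $D_i$ of volume $v_i$. Place $D_0$ below the hyperplane $\{x_d=0\}$, with a long face on it. Stand $D_1,\dots,D_n$ on that face, well apart, like the teeth of a comb. For $l\ge1$, let $p_l$ be a point in the relative interior of the contact region of $D_0$ and $D_l$. Put $a_{il}=|\partial_\nu\varphi_i^0(p_l)|>0$ for $i\in\{0,l\}$, and $a_{il}=0$ otherwise.

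Dilate each $D_i$ about a point of the hyperplane so that its first eigenvalue becomes $\kappa_i=1+\delta m_i$, and call the new eigenfunction $\varphi_i$. Join the boxes through the windows $W_l=\{x_d=0,\ |x-p_l|<r_l\}$, and call the resulting open set $\Omega_\delta$. The numbers $m_i$ and $r_l^d/\delta>0$ are constants to be chosen.

{\bf Step 2: one window.} Define $\omega_l\in H^1_0(\Omega_\delta)$ by $\int\nabla\omega_l\cdot\nabla w=\int_{W_l}w$ for all $w\in H^1_0(\Omega_\delta)$. Let
$$
c_*=\sup\Big\{\Big(\int_{\{x_d=0\}}w\Big)^2:\ w\in C_c^\infty\big(\R^d\setminus\{x_d=0,\,|x|\ge1\}\big),\ \|\nabla w\|=1\Big\}.
$$
This number is positive, and it is finite by the trace and Poincar\'e inequalities. We claim that
\begin{equation}\label{window}
\int\nabla\omega_l\cdot\nabla\omega_{l'}=c_*r_l^d\,\mathbf 1_{\{l=l'\}}+o(\delta),\qquad\|\omega_l\|=o(\sqrt\delta).
\end{equation}

Rescaled test functions give $\|\nabla\omega_l\|^2\ge(c_*-o(1))r_l^d$. For the opposite inequality, fix a small $r_*>0$. Any $w\in H_0^1(\Omega_\delta)$ vanishes on the equators of the spheres centered at $p_l$ with radii between $r_l$ and $r_*$. So $\int w^2|x-p_l|^{-2}\le C\|\nabla w\|^2$, the integral being taken over this annulus. The logarithmic cutoff $\zeta$ between the two radii then satisfies $\|\nabla(\zeta w)\|\le(1+o(1))\|\nabla w\|$, uniformly in $w$. Rescaling $\zeta w$ gives $\|\nabla\omega_l\|^2\le(c_*+o(1))r_l^d$.

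In a Hilbert space, a unit vector that nearly maximizes a linear functional is close to the maximizer. Hence $\omega_l/\|\nabla\omega_l\|$ is as close as we wish in $H^1_0$, for small $\delta$, to a rescaled test function. Such functions have supports of diameter $O(r_l)$, which are disjoint for different $l$, and their $L^2$ norms are $O(r_l)$. This proves \eqref{window}.

{\bf Step 3: the matrix.} Let $G=(-\Delta)^{-1}$ in $\Omega_\delta$ and $\chi_i=\kappa_iG\varphi_i-\varphi_i$. Green's formula in the $i$-th box gives
$$
\int\nabla\chi_i\cdot\nabla w=\sum_l\int_{W_l}|\partial_\nu\varphi_i|\,w,\qquad w\in H_0^1(\Omega_\delta).
$$
In particular, $\int\nabla\chi_i\cdot\nabla\varphi_j=0$. As $\int_{W_l}|w|\le\|\nabla\omega_l\|\,\|\nabla w\|$, we also get $\chi_i=\sum_la_{il}\omega_l+o(\sqrt\delta)$ in $H^1_0$. By \eqref{window}, $\|G\varphi_i-\varphi_i\|=o(\sqrt\delta)$ and
\begin{align*}
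\langle G\varphi_i,\varphi_j\rangle&=\frac1{\kappa_i\kappa_j}\int\nabla(\varphi_i+\chi_i)\cdot\nabla(\varphi_j+\chi_j)\\
&=(1-\delta m_i)\mathbf 1_{\{i=j\}}+c_*\sum_lr_l^da_{il}a_{jl}+o(\delta).
\end{align*}
Choose $r_l$ so that $c_*r_l^da_{0l}a_{ll}=\delta A_{0l}$, and then choose the $m_i$ to adjust the diagonal. The matrix above becomes $I+\delta A+o(\delta)$.

{\bf Step 4: the spectrum.} A weak $H^1$ limit of functions in $H_0^1(\Omega_\delta)$ vanishes outside the boxes and has zero trace on the hyperplane, so it lies in $H_0^1(\bigcup D_i)$. The $(n+2)$-th eigenvalue of $\bigcup D_i$ exceeds $1$. Rellich's theorem and the min-max principle give (i).

Since $\|G\varphi_i-\varphi_i\|\to0$, the first $n+1$ eigenvalues tend to $1$. If $\Pi$ is their spectral projection, (i) gives
$$
\|(I-\Pi)\varphi_i\|\le C\|G\varphi_i-\varphi_i\|=o(\sqrt\delta).
$$
So the Gram matrix of the $\Pi\varphi_i$ is $I+o(\delta)$, and $\langle G\Pi\varphi_i,\Pi\varphi_j\rangle=\langle G\varphi_i,\varphi_j\rangle+o(\delta)$. Orthonormalizing, we obtain a basis in which $G=I+\delta A+o(\delta)$. As $\Delta+1=I-G^{-1}$, this is (ii).

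Finally, exhaust $\Omega_\delta$ by smooth connected subdomains. Their Green operators converge to $G$ in norm. So (i) and (ii) remain true if $\Omega_\delta$ is replaced by a sufficiently large one.\cqd

\noindent{\bf Proof of Theorem \ref{timeonly}:} Take $A$, large numbers $v_i$, and $\beta$, of period $T_0$, from Lemma \ref{ode}. In the domain $\Omega_\delta$ of Lemma \ref{domain} we have $\lambda_4<1<\lambda_5$ for small $\delta$. We use the coefficient $\delta(2/3)^d\beta(\delta t)$. In the time $\tau=\delta t$, and with $L=\Delta+1$, the equation is
$$
u_\tau=\delta^{-1}Lu-(2/3)^d\beta(\tau)u^3 .
$$

The Gaussian bound for the heat kernel is uniform in $\delta$. Together with Lemma \ref{domain}, it shows that the $\psi_i$ are bounded in $L^\infty$ and that, in the operator norm of $L^\infty$,
$$
\|e^{tL}(I-\Pi)\|\le Ce^{-\gamma t}\ \hbox{ for }t\ge0,\qquad\|e^{tL}\|\le C\ \hbox{ for }0\le t\le T_0/\delta .
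$$
Let $u(0)$ range over a ball of $X$ of fixed radius. By comparison, $|u(\tau)|\le e^{\tau L/\delta}|u(0)|\le C$ on $[0,T_0]$. Write $u=\sum z_i\psi_i+w$, with $\Pi w=0$. The variation of constants formula gives
$$
\|w(\tau)\|_\infty\le C(e^{-\gamma\tau/\delta}+\delta).
$$
The same two bounds hold for solutions of the linearized equation with bounded initial data.

The $\psi_i$ converge in $L^4$ to the $\varphi_i^0$, which have disjoint supports and satisfy $\int(\varphi_i^0)^4=(3/2)^d/v_i$. Hence $z$ solves \eqref{star} up to an error that tends to zero in $L^1(0,T_0)$, and likewise for the linearized equation. Let $P_0$ be the period map of \eqref{star}. By Gronwall's inequality, the period map of the parabolic problem is
$$
(z,w)\mapsto(P_0(z),0)+o(1)
$$
in $C^1$ on bounded sets. The proof of Lemma \ref{persist} applies, with constants independent of $\delta$, and gives a hyperbolic fixed point of index $k$ for small $\delta$.\cqd

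\section{Final comments and further problems}\label{final}

In Theorem \ref{lower}, the hypothesis $d\ge2$ enters at one place only: finitely many points can be moved to arbitrary positions without colliding. On an interval this is impossible. There the kernel of \eqref{lin} is totally positive (see \cite{KM}), so the minors $c_j$ of its evolution operator are never negative. This rigidity is closely tied to the lap number used in \cite{CLR,BCV}. We have not addressed the one-dimensional conjecture of \cite{BCV}. Theorems \ref{lower} and \ref{timeonly} show that, for $d\ge2$, the non-autonomous attractor need not resemble the autonomous one even in its dimension.

Our results leave three gaps. Theorem \ref{exact} gives the exact value only outside an exceptional set of $\lambda$. It does not determine the fractional part of the largest fractal dimension. And when $\beta(t)$ is the only time-dependent term, we choose the domain. We expect, but have not proved, the following.

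\begin{conjecture}
In every bounded smooth domain of $\R^d$, $d\ge2$:
\begin{enumerate}
\item for all large $\lambda$, the estimate \eqref{KY} holds without the term $o(1)$;
\item for all large $\lambda$, the resulting bound equals $\sup_{f\in\mathcal F_\lambda}\dim_F\A_f(t)$;
\item the maximal dimension for \eqref{CI} with $\beta=\beta(t)$ is asymptotic to $K(\lambda)$ as $\lambda\to\infty$.
\end{enumerate}
\end{conjecture}

\end{document}
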